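\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\begin{document}
\title[Word values]
{On profinite groups in which the values of an arbitrary word are covered by finitely many subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an arbitrary group word and $G$ a profinite group whose $w$-values lie in the union of $s$ subgroups. We prove that $w(G)$ is locally finite if these subgroups are periodic, has $(e,s)$-bounded exponent if they have exponent dividing $e$, and has $(r,s)$-bounded rank if they have rank at most $r$. The bounds do not depend on $w$, and the results hold for any conjugation-invariant subset in place of the set of $w$-values. When $w$ is an outer commutator word, the exponent of $w(G)$ divides $e^s$ and the rank is at most $rs+1$, respectively. This answers two questions of Acciarri and Shumyatsky.
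\end{abstract}
\maketitle

\section{Introduction}

A subset $X$ of a group $G$ is \emph{covered} by subgroups $G_1,\dots,G_s$ if it is contained in their union. When $X=G$, a lemma of B.H.~Neumann \cite{Neu} shows that one of the subgroups has index at most $s$, so $G$ inherits much of its structure. For smaller sets there is no such lemma. For instance, the transpositions generate $\mathrm{Sym}(3n)$ and are covered by three copies of $\mathrm{Sym}(2n)$. Still, one may ask which properties of the $G_i$ pass to the subgroup $\langle X\rangle$. The case that has attracted most interest is the one where $X$ is the set of values of a group word $w$, so that $\langle X\rangle$ is the verbal subgroup $w(G)$.

We study this question for profinite groups. Subgroups are always closed, homomorphisms are continuous and generation is topological. A profinite group has rank at most $r$ if each of its subgroups can be generated by $r$ elements.

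The earlier results concern outer (or multilinear) commutator words. These are built from distinct variables by repeatedly taking commutators; the lower central words $\gamma_k=[x_1,\dots,x_k]$ and the derived words are examples. Let $w$ be such a word. Acciarri and Shumyatsky \cite{AS} proved that if the $w$-values in a profinite group $G$ are covered by finitely many periodic subgroups, then $w(G)$ is locally finite, and that if they are covered by finitely many subgroups of finite rank, then $w(G)$ has finite rank. Detomi, Morigi and Shumyatsky extended both statements to countable coverings \cite{DMS1}, and later to coverings by cosets \cite{DMS2}.

Quantitative versions were obtained in \cite{AS} for $w=\gamma_k$: if $s$ subgroups of exponent dividing $e$ (of rank at most $r$) cover the $\gamma_k$-values, then the exponent of $\gamma_k(G)$ is bounded in terms of $e,k,s$ (its rank is bounded in terms of $k,r,s$). Problems 4.4 and 4.8 of the survey \cite{AS2} ask whether this is so for all outer commutator words. Bounds for the exponent and rank of $w(G)$ under different hypotheses, imposed on the nilpotent or metanilpotent subgroups generated by $w$-values, were found in \cite{Shu} and \cite{DMS3}.

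We show that for finite coverings no assumption on the word is needed. All that matters is that the set of $w$-values is a \emph{normal subset}, that is, a union of conjugacy classes. Section~2 contains the proof of the following theorem.

\begin{theorem}\label{periodic}
Let $X$ be a normal subset of a profinite group $G$. If $X$ is covered by finitely many periodic subgroups, then $\langle X\rangle$ is locally finite. In particular, if $w$ is any word whose values in $G$ are covered by finitely many periodic subgroups, then $w(G)$ is locally finite.
\end{theorem}

This can be viewed as a profinite extension of Dietzmann's lemma, which says that a finite normal set of elements of finite order generates a finite subgroup \cite[14.5.7]{Rob}. In Section~3 we turn to the exponent.

\begin{theorem}\label{exponent}
Let $X$ be a normal subset of a profinite group $G$, covered by $s$ subgroups of exponent dividing $e$.
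\begin{itemize}
\item[(a)] The exponent of $\langle X\rangle$ is finite and $(e,s)$-bounded. In particular this applies to $w(G)$ when $X$ is the set of values of any word $w$.
\item[(b)] If $X$ is the set of values of an outer commutator word $w$, then the exponent of $w(G)$ divides $e^s$.
\end{itemize}
\end{theorem}

A recent preprint of Peng and Yang \cite{PY} shows that periodic profinite groups have finite exponent, which would reduce Theorem~\ref{periodic} to Theorem~\ref{exponent}. We do not use that result. Section~4 deals with the rank.

\begin{theorem}\label{rank}
Let $X$ be a normal subset of a profinite group $G$, covered by $s$ subgroups of rank at most $r$.
\begin{itemize}
\item[(a)] The rank of $\langle X\rangle$ is finite and $(r,s)$-bounded. In particular this applies to $w(G)$ when $X$ is the set of values of any word $w$.
\item[(b)] If $X$ is the set of values of an outer commutator word $w$, then the rank of $w(G)$ is at most $rs+1$.
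\end{itemize}
\end{theorem}

Thus both problems from \cite{AS2} have positive answers, and the bounds are independent of the word. The proofs depend on the classification of finite simple groups. In contrast with the result for $\gamma_k$ in \cite{AS}, Theorem~\ref{exponent} does not use the solution of the restricted Burnside problem.

Two examples mark the limits of these results. If $s>1$ is odd, the values of $x^s$ in the dihedral group of order $2s$ generate the group and are covered by $s$ subgroups of order $2$. So the dependence on $s$ is necessary, and Theorem~\ref{exponent}(b) is false for general words. In the Cartesian product of the cyclic groups of orders $2,4,8,\dots$, the union of the factors is a closed normal generating set covered by countably many finite cyclic subgroups, although the group is neither periodic nor of finite rank. So for normal subsets the coverings must be finite. We do not know whether the countable theorems of \cite{DMS1} hold for arbitrary words, and we make no claim that our bounds are best possible.

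We call a quantity $(a,b,\dots)$-bounded if it has an upper bound that depends on $a,b,\dots$ alone.

\section{Local finiteness of verbal subgroups}

In this section we describe the structure of a group generated by a covered normal subset, and deduce Theorem~\ref{periodic}. A \emph{section} of a group is a group isomorphic to a quotient of one of its subgroups. If a normal subset $X$ of $G$ is covered by $G_1,\dots,G_s$, then for every $K\le G$ the set $X\cap K$ is normal in $K$ and is covered by the subgroups $G_i\cap K$. The hypothesis also passes to quotients. We use both remarks without comment.

If subsets $Y$ and $Z$ normalize a subgroup $Q$, then $[Q,Y]=[Q,\langle Y\rangle]$ is normal in $Q$, and $[Q,Y\cup Z]=[Q,Y][Q,Z]$. If $Y$ is $Q$-invariant, that is, invariant under conjugation by $Q$, then $[Q,Y]\le\langle Y\rangle$, because $[q,y]=(y^q)^{-1}y$.

Our first lemma takes the place of \cite[Lemma 3.1]{AS}, where the generating set is assumed to be closed under commutators.

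\begin{lemma}\label{nilp}
Let $G$ be a pronilpotent group generated by a normal subset $X$ which is covered by $G_1,\dots,G_s$. Then there is a subnormal series
$$G=K_0\trianglerighteq K_1\trianglerighteq\dots\trianglerighteq K_s=1$$
in which $K_{i-1}/K_i$ is a section of $G_i$ for each $i$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $Y$ consist of the elements of $X$ that have no conjugate in $G_1$, and put $K_1=\langle Y\rangle$. This subgroup is normal in $G$, and $G/K_1$ is the normal closure of the image of $G_1$. A proper subgroup of a pronilpotent group lies in a proper normal subgroup, so $G=G_1K_1$. Since $Y$ is covered by $G_2,\dots,G_s$, induction applies to $K_1$.
\end{proof}

The next two results concern the action of $X$ on a pro-$p$ subgroup. For them we fix a prime $p$, a profinite group $G$ and a normal subset $X$ covered by $G_1,\dots,G_s$. We assume that
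\begin{equation}\label{powers}
\langle x\rangle\subseteq X\quad\text{for all }x\in X.
\end{equation}
This costs nothing, since adding these procyclic subgroups to $X$ affects neither the covering nor $\langle X\rangle$.

Let $J\le G$ be generated by elements of $X$, and let $C\le B$ be normal subgroups of $J$. We call $F=B/C$ a \emph{small $p$-section} of $G$ if $F=[F,J]$, the group $F$ is nilpotent of class at most $2$, and $F/F'$ is an elementary abelian pro-$p$ group. Then $F'$ is elementary abelian too, so $F$ has exponent dividing $p^2$. Small $p$-sections of a quotient of $G$ are isomorphic to small $p$-sections of $G$.

For a profinite group $A$, let $\lambda(A)$ be the least length of a subnormal series of $A$ in which every factor is a section of some $G_i$ or of some small $p$-section of $G$. We put $\lambda(A)=\infty$ if no such series exists. Clearly $\lambda$ does not increase on passing to sections, and $\lambda(A)\le\lambda(N)+\lambda(A/N)$ for $N\trianglelefteq A$.

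As usual, $O^p(K)$ is the subgroup generated by the $p'$-elements of $K$. If $K$ normalizes a pro-$p$ group $Q$, then coprime action gives
\begin{equation}\label{coprime}
[Q,O^p(K),O^p(K)]=[Q,O^p(K)].
\end{equation}

\begin{lemma}\label{sylow}
Let $K\le G$ be generated by elements of $X$ and let $Q$ be a pro-$p$ subgroup normalized by $K$. Then $[Q,K]=[Q,O^p(K)]L$, where $L\trianglelefteq Q$ and $\lambda(L)\le s$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $K$. By \eqref{powers}, the $p$-part of any element of $X\cap K$ is conjugate in $K$ to an element of $X\cap P$. Hence the pro-$p$ group $K/O^p(K)$ is generated by the image of $X\cap P$ as a normal subgroup, and therefore as a subgroup. Thus $[Q,K]=[Q,O^p(K)]L$ with $L=[Q,X\cap P]$. The set $X\cap QP$ is normal in the pro-$p$ group $QP$, and $L\le\langle X\cap QP\rangle$. So $\lambda(L)\le s$ by Lemma~\ref{nilp}.
\end{proof}

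The following proposition is the main step of the paper. The set $Y$ in it need not be normal in $\langle Y\rangle$, and this freedom is what allows induction on the number of covering subgroups.

\begin{proposition}\label{layer}
Let $Q$ be a pro-$p$ subgroup of $G$ and let $Y$ be a $Q$-invariant subset of $X\cap N_G(Q)$. If $Y$ is covered by $m$ of the subgroups $G_1,\dots,G_s$, then
$$\lambda([Q,Y])\le\lambda_m:=(s+1)(3^m-1).$$
\end{proposition}

\begin{proof}
We argue by induction on $m$. If $m=0$, then $Y$ is empty. Let $m\ge1$ and suppose that $G_1$ is one of the $m$ subgroups. Put $K=\langle Y\rangle$. By Lemma~\ref{sylow}, $\lambda([Q,Y])\le\lambda([Q,O^p(K)])+s$. We replace $Q$ by $[Q,O^p(K)]$. By \eqref{coprime} we now have $Q=[Q,Y]\trianglelefteq K$. As $\lambda_m=3\lambda_{m-1}+2s+2$, it suffices to prove that
\begin{equation}\label{goal}
\lambda(Q)\le3\lambda_{m-1}+s+2.
\end{equation}

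Set
$$H=G_1\cap K,\qquad N=(H\cap Q)\Phi(Q),\qquad W=Q/N.$$
The subgroup $N$ is normal in $HQ$; let bars denote images in $HQ/N$. This group is the semidirect product of the elementary abelian group $W$ by $\overline H$. Put
$$Y_1=Y\setminus HQ,\qquad Y_2=Y\cap HQ,\qquad Z=Y_2\setminus HN,\qquad A=\langle Y_2\rangle.$$
The sets $Y_1$ and $Y_2$ are $Q$-invariant, while $Z$ is $N$-invariant and normalizes $N$. Neither $Y_1$ nor $Z$ meets $G_1$. So by induction
\begin{equation}\label{ind}
\lambda([Q,Y_1])\le\lambda_{m-1}\quad\text{and}\quad\lambda([N,Z])\le\lambda_{m-1}.
\end{equation}
Since $Q=[Q,Y_1][Q,A]$, Lemma~\ref{sylow} provides $M\trianglelefteq Q$ with
\begin{equation}\label{M}
Q=M[Q,O^p(A)]\quad\text{and}\quad\lambda(M)\le\lambda_{m-1}+s.
\end{equation}
Let $W_0=[W,O^p(A)]$. We claim that there is $t\in Q$ such that the subgroup $J=\langle Z,Z^t\rangle$ of $A$ satisfies $W_0\le\overline J$.

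For $y\in Y_2$, the image of the class $y^Q$ is the coset $\overline y[W,y]$. At most one element of this coset lies in $\overline H$, and all the others lie in $\overline Z$. This has two consequences. First, if $y$ acts nontrivially on $W$, then some element of $Z$ acts on $W$ in the same way. So
\begin{equation}\label{same}
A=\langle Z\rangle C_A(W),
\end{equation}
and in particular $U=W\cap\langle\overline Z\rangle$ is an $A$-submodule of $W$. Second, if $|[W,y]|\ge3$, then $[W,y]\le U$. Indeed, in a group with at least three elements, the complement of a point is not contained in a coset of a proper subgroup. It follows that
$$|[W/U,y]|\le2\quad\text{for every }y\in Y_2.$$

Consider the module $V=W_0U/U$. By \eqref{coprime} we have $V=[V,A]$, so $V$ has no trivial irreducible quotient. Nor does $V$ have a quotient $I\oplus I$ with $I$ irreducible, because an element $y\in Y_2$ acting nontrivially on $I$ would have $|[V,y]|\ge4$. Hence each finite quotient module of $V$ is, modulo its radical, a direct sum of pairwise non-isomorphic irreducible modules, and so it is cyclic. By compactness $V$ is generated as a module by one element. Choose $t\in Q$ that maps onto such a generator.

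By \eqref{same}, $U_1=W\cap\overline J$ is an $A$-submodule. It contains $U$ and the images of the elements $z^{-1}z^t$ for $z\in Z$. Thus the image of $t$ in $W/U_1$ is fixed by $Z$, and hence by $A$. So $A$ acts trivially on the image of $V$ in $W/U_1$. As $V=[V,A]$, this image is trivial. Therefore $W_0\le U_1$, and the claim is proved.

Now put $B=[J\cap Q,O^p(J)]$. The image of $J\cap Q$ in $W$ is $U_1$. By \eqref{same} and \eqref{coprime},
$$\overline B=[U_1,O^p(A)]\ge[W_0,O^p(A)]=W_0.$$
So \eqref{M} gives $Q=MBN$. Both $Z$ and $Z^t$ are $N$-invariant, whence $N$ normalizes $J$ and $B$. It follows that $MB\trianglelefteq Q$. Discarding $\Phi(Q)$ from $N$, we get $Q=MB(H\cap Q)$. Therefore
\begin{equation}\label{three}
\lambda(Q)\le\lambda(M)+\lambda(B)+1.
\end{equation}

It remains to estimate $\lambda(B)$. Let $C=B\cap[N,J]$ and $F=B/C$. Since $[N,J]=[N,Z][N,Z]^t$, we have $\lambda(C)\le2\lambda_{m-1}$ by \eqref{ind}. The group $J$ centralizes $(B\cap N)/C$, and $B/(B\cap N)$ is elementary abelian. Hence $F$ has class at most $2$, and $J$ centralizes the $p$th powers in $F$. Moreover $F=[F,J]$ by \eqref{coprime}. So the abelian group $F/F'$ is generated by commutators $[b,g]$ with $b\in F/F'$ and $g\in J$, and these satisfy $[b,g]^p=[b^p,g]=1$. Thus $F$ is a small $p$-section, and $\lambda(B)\le2\lambda_{m-1}+1$. Together with \eqref{M} and \eqref{three} this gives \eqref{goal}.
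\end{proof}

We now turn to finite groups, and no longer assume \eqref{powers}. The proof of the next lemma is a variant of the rearrangement used for Dietzmann's lemma.

\begin{lemma}\label{product}
If a finite group $G$ is generated by a normal subset $X$ covered by $G_1,\dots,G_s$, then $G=G_1G_2\cdots G_s$.
\end{lemma}

\begin{proof}
Let $g\in G$ be a product of $n$ elements of $X$. Consider the tuples $(n_1,\dots,n_s)$ of non-negative integers with sum at most $n$ for which $g$ can be written as a product of $n$ elements of $X$ whose first $n_1$ factors lie in $G_1$, whose next $n_2$ factors lie in $G_2$, and so on. Take the lexicographically greatest such tuple. Suppose that its sum is less than $n$, and let the last factor $x$ lie in $G_i$. Using the identity $yx=xy^x$, move $x$ leftwards to the end of the $i$th block. This shows that $(n_1,\dots,n_{i-1},n_i+1,0,\dots,0)$ is also among our tuples, a contradiction. So the sum is $n$, and $g\in G_1\cdots G_s$.
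\end{proof}

We shall need two results that rest on the classification of finite simple groups. The first follows from the bounds of Babai, Cameron and P\'alfy \cite{BCP}. For each $d$ there is a constant $c$ with the following property. Let $H$ be a finite group of which $\mathrm{Alt}(d)$ is not a section. If $H\le\mathrm{Sym}(n)$, then $|H|\le c^n$. If $H\le GL(V)$ for a finite vector space $V$ of characteristic $p$, then $|H:O_p(H)|\le|V|^c$.

The second is due to Liebeck and Saxl \cite[Theorem 1]{LS}; see also \cite{Bur}. Let $G$ be an almost simple primitive permutation group whose socle is of Lie type over $\mathbb F_q$. Unless the socle is $PSL_2(q)$ or one of finitely many further groups, a nontrivial element of $G$ fixes a proportion at most $4/(3q)$ of the points.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple subgroup of a finite group $G$, and let $x\in N_G(S)\setminus C_G(S)$. Suppose that $x^S$ is covered by subgroups $G_1,\dots,G_s$, none of which has $\mathrm{Alt}(d)$ as a section, where $d\ge5$. Then either $S\le G_i$ for some $i$, or $|S|$ is $(d,s)$-bounded.
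\end{lemma}

\begin{proof}
We may assume that $G=S\langle x\rangle$. Then $x^S=x^G$ generates $G$, and $G'=S$. The subgroup $C=C_G(S)$ meets $G'$ trivially, so it is central. If $S\le G_iC$, then $S\le(G_iC)'\le G_i$. Passing to $G/C$, we may therefore assume that $G$ is almost simple with socle $S$ and that no $G_i$ contains $S$. We must bound $|S|$, and in doing so we may ignore finitely many simple groups.

If $S=\mathrm{Alt}(n)$ with $n\ge7$, then Lemma~\ref{product} gives $n!/2\le c^{ns}$, so $n$ is bounded.

Let $S$ be of Lie type over $\mathbb F_q$, in characteristic $p$. Some $G_i$ contains at least $|x^G|/s$ conjugates of $x$. Then $G=SG_i$, so a maximal subgroup containing $G_i$ does not contain $S$. The action on its cosets is faithful and primitive, and $x$ fixes a proportion at least $1/s$ of the points. By the Liebeck--Saxl theorem $q$ is $s$-bounded, unless $S=PSL_2(q)$.

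For $PSL_2(q)$ a standard character estimate gives the same conclusion. As $S$ is transitive, each nontrivial irreducible constituent $\chi$ of the permutation character is nontrivial on $S$. So for large $q$ we have $\chi(1)\ge(q-1)/2$. Some power of $x$ is a nontrivial element of $PGL_2(q)$ or a conjugate of a nontrivial field automorphism, whence $|C_S(x)|\le q^{3/2}$. Thus
$$|\chi(x)|^2\le|C_G(x)|\le2q^{3/2}\log_2q.$$
Hence the proportion of points fixed by $x$ tends to $0$ as $q\to\infty$.

So $q$ is bounded, and we may assume that $S$ is a classical group with natural module of dimension $n$. It remains to bound $n$. Note that $|\mathrm{Out}(S)|$ is bounded. Apply the Babai--Cameron--P\'alfy bound to the preimage of $G_i\cap S$ in the corresponding quasisimple linear group. We obtain a $(d,s)$-bounded number $c_1$ and Sylow $p$-subgroups $U_1,\dots,U_s$ of $S$ such that $|G_i:G_i\cap U_i|\le c_1^n$ for all $i$.

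Let $U$ be a Sylow $p$-subgroup of $S$, let $N_S(U)=U\rtimes T$, and let $\mathcal W$ be the Weyl group. By the Bruhat decomposition, $S$ has at most $|T||\mathcal W|$ double cosets $UaU$. The largest Bruhat cell has $|U|^2|T|$ elements. Therefore
$$\sum_{a\in S}|U\cap U^a|=\sum_{a\in S}\frac{|U|^2}{|UaU|}\le|U|^2|T||\mathcal W|\le|S||\mathcal W|.$$
The same estimate holds for $\sum_a|U_i\cap U_j^a|$. So there is $a\in S$ such that $|U_i\cap U_j^a|\le s^2|\mathcal W|$ for all $i$ and $j$. Since $|\mathcal W|\le2^nn!$, we get
$$|G_i\cap G_j^a|\le c_1^{2n}s^22^nn!.$$
The normal set $x^G$ is covered by the $s^2$ subgroups $G_i\cap G_j^a$. Lemma~\ref{product} now yields
$$2^{n^2/8}\le|S|\le\left(c_1^{2n}s^22^nn!\right)^{s^2},$$
and so $n$ is bounded.
\end{proof}

\begin{lemma}\label{factors}
Let $G$ be a finite group generated by a normal subset $X$ covered by $G_1,\dots,G_s$, none of which has $\mathrm{Alt}(d)$ as a section, where $d\ge5$. Then each nonabelian composition factor $S$ of $G$ is a section of some $G_i$ or has $(d,s)$-bounded order.
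\end{lemma}

\begin{proof}
Passing to a quotient, we may take $S$ to be a simple direct factor of a minimal normal subgroup. Some $x\in X$ does not centralize $S$. If $x$ normalizes $S$, we apply Lemma~\ref{simple}. Otherwise $\langle S^x,S\rangle=S^x\times S$. Some $G_i$ contains $x^t$ for all $t$ in a subset $T\subseteq S$ of size at least $|S|/s$. For $t,u\in T$ it then contains
$$(x^t)^{-1}x^u=(tu^{-1})^x\cdot t^{-1}u.$$
Hence the projection of $G_i\cap(S^x\times S)$ to $S$ has index at most $s$ in $S$. Either this projection is $S$, or $|S|\le s!$.
\end{proof}

A finite group is \emph{quasinilpotent} if it equals its generalized Fitting subgroup; equivalently, every element induces an inner automorphism on every chief factor (see \cite[X.13]{HB}). The class of such groups is closed under normal subgroups, quotients, subdirect products, products of normal subgroups and central extensions. The generalized Fitting height $h^*(G)$ is the least length of a normal series of $G$ with quasinilpotent factors. It is subadditive on extensions and does not increase on passing to normal subgroups or quotients. The height of a product of normal subgroups is the maximum of their heights.

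It is known that
\begin{equation}\label{known}
\text{$h^*(G)$ is bounded in terms of the exponent of $G$, and in terms of its rank.}
\end{equation}
The first bound goes back to Hall and Higman \cite{HH}; see \cite[Section 5]{Seg}. For the second, see \cite[Lemma 1.6]{AGKS}.

\begin{lemma}\label{height}
Let $G$ be a finite group generated by a normal subset $X$ covered by $G_1,\dots,G_s$. If all subgroups of all the $G_i$ have generalized Fitting height at most $h$, then $h^*(G)\le s(h+1)$.
\end{lemma}

\begin{proof}
We use induction on $s$, and for fixed $s\ge1$ on $|G|$. The group $G$ is the product of the normal subgroups $\langle x^G\rangle$ with $x\in X$. If these are all proper, the result follows by induction. So we may assume that $X$ is a single conjugacy class, and also that $G_1\ne G$.

Let $N$ be minimal among the normal subgroups with $G=G_1N$, and let $N/N_1$ be a chief factor of $G$. Then $G_1N_1\ne G$, so there is $y\in X\setminus G_1N_1$. The set $y^{N_1}$ lies in $yN_1$ and therefore misses $G_1$. It is normal in the subgroup $K$ that it generates, so $h^*(K)\le(s-1)(h+1)$. The same bound holds for the normal subgroup $[N_1,y]$ of $K$. It also holds for $[N_1,G]$, which is the product of the $G$-conjugates of $[N_1,y]$, all of them normal in $N_1$. The group $N/[N_1,G]$ is a central extension of $N/N_1$, so it is quasinilpotent. Finally, $G/N$ is a quotient of $G_1$. Thus $h^*(G)\le(s-1)(h+1)+1+h$.
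\end{proof}

For a finite group $G$ we define a normal series
\begin{equation}\label{series}
G=D_0\ge E_0\ge D_1\ge E_1\ge\cdots
\end{equation}
as follows. The subgroups $E_j$ and $D_{j+1}$ are the smallest normal subgroups of $D_j$ with nilpotent and quasinilpotent quotient, respectively. Then $E_j/D_{j+1}$ is a central product of quasisimple groups, and $D_n=1$ whenever $n\ge h^*(G)$. Since central extensions of quasinilpotent groups are quasinilpotent, we have $D_j=[D_j,D_{j-1}]$ for $j\ge1$. In particular,
\begin{equation}\label{commut}
D_j=[D_j,G]\quad\text{for }j\ge1.
\end{equation}
The terms of \eqref{series} are preserved by epimorphisms. Hence the series is also defined for profinite groups, by taking inverse limits, and \eqref{commut} remains true.

\begin{proposition}\label{structure}
Let $G$ be a profinite group generated by a normal subset $X$ which satisfies \eqref{powers} and is covered by $G_1,\dots,G_s$. Suppose that all finite sections of the $G_i$ have generalized Fitting height at most $h$, and that $\mathrm{Alt}(d)$ is not among them, where $d\ge5$. Then the series \eqref{series} has the following properties.
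\begin{itemize}
\item[(i)] $D_{s(h+1)}=1$.
\item[(ii)] The Sylow $p$-subgroup $Q$ of the pronilpotent group $D_j/E_j$ has a subnormal series of length at most $(s+1)3^s$ whose factors are sections of the $G_i$ or of small $p$-sections of $G$. If $p>s$ and every $G_i$ is a pro-$p'$ group, then $Q=1$.
\item[(iii)] The image of $E_j/D_{j+1}$ in any finite quotient of $G/D_{j+1}$ is a central product of quasisimple groups. The simple quotient of each of them is a section of some $G_i$ or has $(d,s)$-bounded order.
\end{itemize}
\end{proposition}

\begin{proof}
Parts (i) and (iii) follow by applying Lemmas~\ref{height} and~\ref{factors} to the finite quotients of $G$. For $j=0$, part (ii) follows from Lemma~\ref{nilp}. Let $j\ge1$ and work in $G/E_j$. Here $Q$ is normal, and $Q=[Q,X]$ by \eqref{commut}. Proposition~\ref{layer} with $Y=X$ gives the required series. Suppose that $p>s$ and the $G_i$ are pro-$p'$ groups. Then each $G_i$ meets each coset of $Q$ in at most one element, so $|Q:C_Q(x)|=|x^Q|\le s<p$ for all $x\in X$. Hence $Q=[Q,X]=1$.
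\end{proof}

We can now prove our first theorem.

\begin{proof}[Proof of Theorem \ref{periodic}]
We may assume that $G=\langle X\rangle$ and that \eqref{powers} holds. Let $G_1,\dots,G_s$ be periodic subgroups covering $X$. By Wilson's theorem \cite{Wil}, a periodic profinite group has a finite normal series in which each factor is a pro-$p$ group for some $p$ or a Cartesian power of a finite simple group. Let $e$ be the product of the orders of the simple groups that occur in such series for $G_1,\dots,G_s$.

Every finite section of a $G_i$ then has a normal series of bounded length whose factors have prime power order or exponent dividing $e$. By \eqref{known}, these sections have bounded generalized Fitting height. The nonabelian simple ones have exponent dividing $e$, so by the classification there are only finitely many of them. Moreover, only finitely many primes divide the orders of finite sections of the $G_i$.

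Thus Proposition~\ref{structure} applies for suitable $d$ and $h$. By (ii), each $D_j/E_j$ is the direct product of finitely many Sylow subgroups, all of them periodic. The quasisimple groups in (iii) belong to a finite list, so each $E_j/D_{j+1}$ has finite exponent. It follows from (i) that $G$ is periodic. By Zelmanov's theorem \cite{Zel}, periodic profinite groups are locally finite.
\end{proof}

\section{Bounding the exponent of a verbal subgroup}

Here we prove Theorem~\ref{exponent}. For outer commutator words we follow \cite{AS} in reducing to Sylow subgroups by means of the focal subgroup theorem of Acciarri, Fern\'andez-Alcober and Shumyatsky \cite[Theorem A]{AFS}.

\begin{theorem}\label{focal}
If $w$ is an outer commutator word and $G$ is a finite group, then every Sylow subgroup of $w(G)$ is generated by the powers of $w$-values that it contains.
\end{theorem}

\begin{lemma}\label{outer}
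Let $w$ be an outer commutator word whose values in a finite group $G$ are covered by $G_1,\dots,G_s$. Then every Sylow subgroup $P$ of $w(G)$ has a subnormal series of length $s$ whose $i$th factor is a section of $G_i$.
\end{lemma}

\begin{proof}
The powers of $w$-values that lie in $P$ form a normal subset of $P$ covered by the $G_i$. They generate $P$ by Theorem~\ref{focal}, so Lemma~\ref{nilp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
It is enough to consider finite groups $G$. Part (b) follows from Lemma~\ref{outer}, which shows that every Sylow subgroup of $w(G)$ has exponent dividing $e^s$.

For (a), we may assume that $G=\langle X\rangle$ and that \eqref{powers} holds. The alternating group of degree $e+4$ has an element of order greater than $e$, so it is not a section of any $G_i$. In view of \eqref{known}, Proposition~\ref{structure} applies with $e$-bounded $d$ and $h$. Hence the series \eqref{series} has $(e,s)$-bounded length.

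By part (ii) of the proposition, only primes $p\le\max\{e,s\}$ divide $|D_j/E_j|$, and the Sylow $p$-subgroup of $D_j/E_j$ has exponent dividing $(p^2e)^{(s+1)3^s}$. There are only finitely many simple groups of exponent dividing $e$. So by (iii), $E_j/D_{j+1}$ is a central product of quasisimple groups of $(e,s)$-bounded order. Thus every factor of the series has $(e,s)$-bounded exponent, and so does $G$.
\end{proof}

\section{Bounding the rank of a verbal subgroup}

To deduce Theorem~\ref{rank} from Proposition~\ref{structure} we need two more bounds: one for the ranks of small $p$-sections, and one for the number of quasisimple factors in $E_j/D_{j+1}$. Both come from the next lemma.

Its proof uses a result of Guralnick and Saxl \cite{GS}: in a finite simple group of Lie type, each nontrivial element has a set of conjugates that generates the group and whose size is bounded in terms of the Lie rank. A group of rank at most $r$ does not have $\mathrm{Alt}(3r+3)$ as a section, so its simple sections have $r$-bounded degree or Lie rank. Consequently, a nonabelian simple group of rank at most $r$ is generated by an $r$-bounded number of conjugates of any nontrivial element.

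\begin{lemma}\label{module}
Let $H$ be a finite group of rank at most $r$ acting linearly on a finite vector space $V$. Suppose that $H$ is generated by a normal subset $Y$ such that $|[V,y]|\le c$ for all $y\in Y$. Then $|[V,H]|$ is $(c,r)$-bounded.
\end{lemma}

\begin{proof}
We may assume that the action is faithful. If $K$ is generated by $k$ elements of $Y$, then $|[V,K]|\le c^k$ and $|V:C_V(K)|\le c^k$. An element $g\in K$ is determined by the map $v\mapsto[v,g]$ from $V/C_V(K)$ to $[V,K]$. Hence $|K|\le f(k)$, where $f(k)=(c^k)^{c^k}$.

It suffices to bound $|H|$, because $H$ is generated by at most $\log_2|H|$ elements of $Y$. By \eqref{known}, the series \eqref{series} for $H$ has $r$-bounded length. So we only have to bound the orders of its factors.

The nilpotent group $D_j/E_j$ is generated by the images of the elements of $Y$ if $j=0$. For $j\ge1$, by \eqref{commut}, it is generated by the images of the commutators $(y^a)^{-1}y$ with $a\in D_j$ and $y\in Y$. In both cases the generators have order at most $f(2)$, so no larger prime divides $|D_j/E_j|$. By the Burnside basis theorem, each Sylow subgroup of $D_j/E_j$ is generated by the projections of at most $r$ of these generators. It therefore has order at most $f(2r)$.

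The central quotient of $E_j/D_{j+1}$ is a direct product $S_1\times\dots\times S_k$ of nonabelian simple groups, and is normal in a quotient of $H$. It contains an elementary abelian subgroup of order $2^k$, so $k\le r$. Working in this quotient of $H$, fix $i$ and choose $y\in Y$ that does not centralize $S_i$. There is $a\in S_i$ such that $[a,y]$ has nontrivial projection $b$ to $S_i$. The group $S_i$ is generated by an $r$-bounded number $n$ of conjugates $b^u$ with $u\in S_i$, and $b^u$ is the projection of $(y^{au})^{-1}y^u$. So $S_i$ is a section of a group generated by $2n$ elements of $Y$, and $|S_i|\le f(2n)$. As the Schur multiplier of $S_i$ then has bounded order, so does $E_j/D_{j+1}$.
\end{proof}

In the next two lemmas $G$ is a finite group generated by a normal subset $X$, which is covered by subgroups $G_1,\dots,G_s$ of rank at most $r$. We write $H_i=\langle X\cap G_i\rangle$. Thus $G=\langle H_1,\dots,H_s\rangle$, and $G$ can be generated by $rs$ elements.

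\begin{lemma}\label{abelian}
If $V$ is an elementary abelian normal $p$-subgroup of $G$ with $V=[V,G]$, then the rank of $V$ is $(r,s)$-bounded. Consequently, every small $p$-section of $G$ has $(r,s)$-bounded rank.
\end{lemma}

\begin{proof}
For $x\in X$ the class $x^V$ is the coset $x[V,x]$. Its intersection with $G_i$ is empty or a coset of $[V,x]\cap G_i$. So for some $i$ the subgroup $[V,x]\cap G_i$ has index at most $s$ in $[V,x]$.

If $p>s$, this means that $[V,x]\le G_i$. Then $V$ is the product of the subgroups $V\cap G_i$, and has rank at most $rs$. If $p\le s$, then $|[V,x]|\le s^{r+1}$ for all $x\in X$. By Lemma~\ref{module} each $[V,H_i]$ has bounded order, and $V$ is the product of these subgroups.

Let $F=B/C$ be a small $p$-section, with $J$ as in the definition. The group $J$ is generated by its normal subset $X\cap J$, so the first assertion applies to $F/F'$ inside the appropriate quotient of $J$. If $F/F'$ has rank $\rho$, then $F'$ has rank at most $\rho^2$, and $F$ has rank at most $\rho+\rho^2$.
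\end{proof}

\begin{lemma}\label{components}
If a direct product $S_1\times\dots\times S_k$ of nonabelian simple groups is normal in $G$, then $k$ is $(r,s)$-bounded.
\end{lemma}

\begin{proof}
The group $G$ permutes the set $\Omega=\{S_1,\dots,S_k\}$. Suppose that $x\in X$ moves $m$ members of $\Omega$. Choose $\Delta\subseteq\Omega$ with $|\Delta|\ge m/3$ and $\Delta\cap\Delta^x=\varnothing$. Pick an involution in each member of $\Delta$, and let $T$ be the elementary abelian group generated by these involutions. Then $T_0=\{t^xt\mid t\in T\}$ is a subgroup of $T^x\times T$ isomorphic to $T$, and $x^T=xT_0$. As in the previous proof, some $T_0\cap G_i$ has index at most $s$ in $T_0$. Hence $2^{|\Delta|}\le2^rs$, and $m$ is $(r,s)$-bounded.

Let $V$ be the permutation module on $\Omega$ over $\mathbb F_2$. We have just seen that $|[V,x]|$ is bounded for $x\in X$. By Lemma~\ref{module}, so is $|[V,H_i]|$ for each $i$. The number of points moved by $H_i$ is at most $2\dim[V,H_i]$. Therefore all but boundedly many members of $\Omega$ are normal in $G$.

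Let $S\in\Omega$ be normal in $G$. Some element of $X$ does not centralize $S$. By Lemma~\ref{simple} with $d=3r+3$, either $S$ lies in some $G_i$ or $|S|$ is bounded. At most $rs$ members of $\Omega$ are of the first kind, since the product of $l$ of them contains an elementary abelian subgroup of order $2^l$. For those of the second kind, the centralizers $C_G(S)$ are pairwise distinct subgroups of bounded index. As $G$ has $rs$ generators, it has only boundedly many such subgroups.
\end{proof}

For outer commutator words we use, as in \cite{AS}, the following consequence of theorems of Guralnick \cite{Gur} and Lucchini \cite{Luc}.

\begin{theorem}\label{gl}
The rank of a finite group exceeds the largest rank of its Sylow subgroups by at most $1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{rank}]
The rank of a profinite group is the supremum of the ranks of its finite quotients, so we may assume that $G$ is finite. Recall that rank is subadditive on extensions. In case (b), Lemma~\ref{outer} shows that the Sylow subgroups of $w(G)$ have rank at most $rs$, and Theorem~\ref{gl} gives the result.

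For (a), we may assume that $G=\langle X\rangle$ and that \eqref{powers} holds. By \eqref{known}, Proposition~\ref{structure} applies with $d=3r+3$ and $r$-bounded $h$. So the series \eqref{series} has $(r,s)$-bounded length. By part (ii) of the proposition and Lemma~\ref{abelian}, the Sylow subgroups of $D_j/E_j$ have $(r,s)$-bounded rank. Hence so does the nilpotent group $D_j/E_j$.

Lemma~\ref{components}, applied to a quotient of $G$, shows that $E_j/D_{j+1}$ is a central product of boundedly many quasisimple groups. By (iii), their simple quotients have bounded rank. Their centres have rank at most $2$, since the Schur multiplier of a finite simple group can be generated by two elements. So $E_j/D_{j+1}$ has $(r,s)$-bounded rank as well, and the theorem follows.
\end{proof}

\end{document}
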